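# Uniqueness without damping for weak solutions of the Zakharov–Kuznetsov equation in a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faminskii constructed global weak solutions of the Zakharov–Kuznetsov equation in a Dirichlet strip, with possibly degenerate damping. His uniqueness results require damping at $x=-\infty$ for $L^2$ data, and a weight or damping at $x=+\infty$ for $H^1$ data. We remove both requirements. Weak solutions are unique whenever $(1+x_+)^{1/2}u_0\in L^2$, for arbitrary bounded nonnegative damping, including none. They are also unique for generic $u_0\in L^2$, and for every $u_0\in L^2$ if damping is effective at $+\infty$. For $u_0\in H^1_0$ we prove uniqueness in $L^\infty_tH^1_0$ with no weight.

## 1. The problem and the results

Let $\Sigma=\mathbb R\times(0,\pi)$. Any other width reduces to this one by scaling. For arbitrary $T>0$ we consider real solutions of

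$$
\mathcal Lu+uu_x=Au-a_0u+f,\qquad u|_{y=0,\pi}=0,\qquad u|_{t=0}=u_0, \tag{1}
$$

where
$$\mathcal L=\partial_t+b\partial_x+\partial_x\Delta,\qquad Au=(a_1u_x)_x+(a_2u_y)_y .$$
Throughout, $b\in\mathbb R$, $a_0,a_1,a_2\in L^\infty(\Sigma)$ and $a_1,a_2\ge0$. The damping is *effective at $\pm\infty$* if $a_1,a_2\ge \mathrm{const}>0$ for all large $\pm x$.

Put $\rho=1+x_+$, $L^2_\alpha=\{\varphi:\rho^\alpha\varphi\in L^2(\Sigma)\}$, $\Sigma_+=\Sigma\cap\{x>0\}$, and
$$Q_j=(j,j+1)\times(0,\pi),\qquad \Phi_u(j)=\int_0^T\!\!\int_{Q_j}|\nabla u|^2\qquad(j\in\mathbb Z).$$

A *weak solution* is a function $u\in C_w([0,T];L^2)$ that satisfies the equation in distributions, has $u(0)=u_0$, and has $\chi(x)u\in L^2(0,T;H^1_0)$ for all $\chi\in C_c^\infty(\mathbb R)$. It belongs to the class $\mathcal Y$ if
$$\sup_j\Phi_u(j)<\infty,\qquad \liminf_{j\to+\infty}\Phi_u(j)=0 .$$
The second condition excludes an influx of mass from $x=+\infty$.

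### Previous results

For $\alpha>0$, $u_0\in L^2_\alpha$ and $f\in L^1(0,T;L^2_\alpha)$, Faminskii [6, Theorem 1.1] constructed a weak solution in
$$X^\alpha=\{u\in C_w([0,T];L^2_\alpha):\ \sup\Phi_u<\infty,\ \ \rho^{\alpha-1/2}\nabla u\in L^2((0,T)\times\Sigma_+)\}.$$
We use this existence theorem for $\alpha=1/2$. He also treats $\alpha=0$ and general weights $\psi$. The class $\mathcal Y$ contains $X^\alpha$ for every $\alpha>0$, and his class $X^\psi$ for every unbounded $\psi$.

(In [6] the boundary condition is encoded in an integral identity, which makes the traces independent of $x$. If $\sup\Phi_u<\infty$, the trace inequality on $Q_j$ with $j\to\infty$ shows that they vanish.)

Theorems 1.1 and 1.2 of [6] give uniqueness in the following cases.

* **$L^2_\alpha$ data:** damping is effective at both ends, or it is effective at $-\infty$ and $\alpha\ge1$.
* **$H^1$ data:** the data and their gradients lie in $L^2_{1/2}$, or damping is effective at $+\infty$. The uniqueness class also requires local square integrability of second derivatives.

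For the undamped Dirichlet strip, the best uniqueness result we know is the weighted $H^1$ result, first proved by Baykova and Faminskii [3]. Larkin [11] uses exponential weights and dissipation near $-\infty$. On the half-strip, where the end $x=-\infty$ is absent, Faminskii [7] proved uniqueness for $L^2_\alpha$ data with $\alpha\ge1$. The preprint [1] states local $L^2$ well-posedness for a constant-coefficient half-strip problem.

On $\mathbb R\times\mathbb T$, the undamped equation is globally well-posed in $H^1$ (Molinet–Pilod [13]). It is locally well-posed in $H^s$ for $s>3/4$ (Cao-Labora [4]) and globally for $s>11/13$ (Nowicki-Koth [15]). Uniqueness there holds in auxiliary spaces. These results do not transfer to (1), because odd reflection in $y$ does not preserve the equation.

### New results

**Theorem 1.** *For every $u_0\in L^2$ and $f\in L^1(0,T;L^2)$, problem (1) has a weak solution in $\mathcal Y$.*

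**(a)** *If $u_0\in L^2_{1/2}$ and $f\in L^1(0,T;L^2_{1/2})$, the solution is unique in $\mathcal Y$. For fixed $f$ and $r>0$, and $u_0,\tilde u_0$ in a bounded subset of $L^2_{1/2}$,*
$$\sup_{t\le T}\int_{x>-r}\rho\,|u-\tilde u|^2\le C\|u_0-\tilde u_0\|_{L^2_{1/2}}^2 .$$

**(b)** *If damping is effective at $+\infty$, the solution is unique in $\mathcal Y$ for all $u_0\in L^2$ and $f\in L^1(0,T;L^2)$.*

**(c)** *Let $0\le\alpha<1/2$ and $f\in L^1(0,T;L^2_{1/2})$. The data $u_0$ for which the solution is unique in $\mathcal Y$ form a dense $G_\delta$ subset of $L^2_\alpha$.*

The next theorem has the same coefficient hypotheses as [6, Theorem 1.2].

**Theorem 2.** *Let $a_1,a_2\in W^{2,\infty}$, $a_0\in W^{1,\infty}$ and $\partial_ya_2(x,0)\le0\le\partial_ya_2(x,\pi)$. For every $u_0\in H_0^1$ and $f\in L^1(0,T;H^1_0)$, problem (1) has exactly one weak solution in $L^\infty(0,T;H^1_0)$.*

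*If all $a_j$ and $f$ vanish, then $u\in C(\mathbb R;H^1_0)$, mass and energy are conserved, and $u_0\mapsto u$ is continuous from $H^1_0$ to $C([-T,T];H^1_0)$.*

**Corollary 3.** *The undamped, unforced equation on $\mathbb R\times\mathbb T$ has at most one solution in $L^\infty(0,T;H^1)$ with given initial data.*

Theorems 1 and 2 contain every uniqueness assertion of [6, Theorems 1.1 and 1.2]. Part (a) removes the damping hypothesis and halves the weight exponent. Part (b) settles case 3 of [6, Theorem 1.1], where no uniqueness was obtained. We do not claim that $1/2$ is optimal, and for $\alpha<1/2$ without damping we prove only generic uniqueness.

There are two main ingredients. Near $-\infty$, a time-dependent weight built from the solutions lets us use the local smoothing effect of Kato and Kruzhkov–Faminskii [9, 10] cell by cell. Near $+\infty$, we add a cubic correction to the energy. Such corrections go back to Shatah [16], and related uses of resonance for uniqueness appear in [2, 14]. The transversality bound (4) is the mechanism behind the bilinear estimate of [13]. The logarithmic argument in Section 6 is of Yudovich's type [17]. The category argument follows one used for the Euler equations [12, 8].

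**Notation.** We write $\|\cdot\|$ for the $L^2(\Sigma)$ norm and $\|\cdot\|_{\pm1}$ for the norms of $H^1_0$ and $H^{-1}$. Also $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$ and $\mathfrak a(u)=a_1u_x^2+a_2u_y^2$. For $S=J\times(0,\pi)$, with $J$ an interval of length at least 1, Ladyzhenskaya's inequality holds with an absolute constant:
$$\|\varphi\|_{L^4(S)}^2\le C\|\varphi\|_{L^2(S)}\|\varphi\|_{H^1(S)}. \tag{2}$$

## 2. A resonance estimate

Let $\Gamma$ be the set of triples $\zeta_j=(\xi_j,k_j)\in\mathbb R\times\mathbb Z$, $j=0,1,2$, with $\xi_0+\xi_1+\xi_2=0$. It carries Lebesgue measure in any two of the $\xi_j$ and counting measure in all three $k_j$. Put
$$n_j=\langle\zeta_j\rangle,\quad n_*=\max(n_1,n_2),\quad N=\max(n_0,n_*),\quad \nu=\min(n_0,n_*),$$
$$m=k_0+k_1+k_2,\qquad \Omega=\sum_j\xi_j(\xi_j^2+k_j^2).$$
Note that $|\xi_0|\le2\nu$. Because of the Dirichlet condition, we must allow $m\ne0$, with the nonsummable coefficient $\langle m\rangle^{-1}$.

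**Lemma 4.** *For $\lambda\ge1$ and nonnegative $F_j\in L^2(\mathbb R\times\mathbb Z)$,*
$$\int_{\Gamma\cap\{|\Omega|\le\lambda N\}}\frac{|\xi_0|}{\nu\langle m\rangle}\prod_jF_j(\zeta_j)\lesssim\lambda^{3/4}\prod_j\|F_j\|_{L^2}.$$

*Proof.* For $\epsilon\ge1$ and $d\in\mathbb R$ we have the elementary bounds
$$|\{p\in\mathbb R:|p^2-d|\le\epsilon\}|\lesssim\epsilon\langle d\rangle^{-1/2},\qquad \#\{k\in\mathbb Z:|k^2-d|\le\epsilon\}\lesssim\epsilon^{1/2}. \tag{3}$$

Let $\{i,j,l\}=\{0,1,2\}$, and fix $\xi_j$ and all the $k$'s. Then $\Omega$ is a polynomial of degree at most two in $\xi_i$. Its derivative is $3\xi_i^2+k_i^2-3\xi_l^2-k_l^2$, which is at least $n_i^2/2$ when $n_i\ge10n_l$. Hence, for each $N_0$,
$$|\{\xi_i:\ n_i\ge10n_l,\ \ n_i\sim N\sim N_0,\ \ |\Omega|\le\lambda N\}|\lesssim\lambda/N_0. \tag{4}$$

Suppose that $\xi_0^2/\nu^2\lesssim WW'$ on a part $\Gamma'$ of the domain of integration, with $W,W'\ge0$. By Cauchy–Schwarz, the contribution of $\Gamma'$ is $\lesssim(SS')^{1/2}\prod\|F_j\|_{L^2}$, where
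$$S=\sup_{\zeta_j}\sum_{k_i,k_l}\langle m\rangle^{-2}\int 1_{\Gamma'}W\,d\xi_i,\qquad S'=\sup_{\zeta_i,\zeta_l}\sum_{k_j}1_{\Gamma'}W'.$$
We discard the null set $\xi_0=0$. The following three cases cover the rest of the domain.

*Case 1: $\nu\ge N/100$.* Take $j=0$ and $W=W'=|\xi_0|/n_0$. Here $n_0\sim n_*\sim N$, so (3) gives
$$S'\lesssim\sup\frac{|\xi_0|}{n_*}\Big(\frac{\lambda n_*}{|\xi_0|}\Big)^{1/2}\lesssim\lambda^{1/2}.$$

To bound $S$, fix $\zeta_0$ and $m$. Write $\xi=-\xi_0$, $\ell=m-k_0$, $\xi_{1,2}=\xi/2\pm p$ and $k_{1,2}=\ell/2\pm q$. Then $q\in\frac12\mathbb Z$, $|q|\le100n_0$, and
$$\frac\Omega\xi=3\Big(p+\frac{\ell q}{3\xi}\Big)^2-(d-\gamma q^2),\qquad d=\tfrac34\xi^2+k_0^2-\tfrac14\ell^2,\qquad \gamma=1-\frac{\ell^2}{3\xi^2}.$$
By (3) with $\epsilon=100\lambda n_0/|\xi|$,
$$S\lesssim\lambda\sup_{\zeta_0}\sum_m\langle m\rangle^{-2}Z_m,\qquad Z_m=\sum_{|q|\le100n_0}\langle d-\gamma q^2\rangle^{-1/2}.$$
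Since $Z_m\lesssim n_0$, the terms with $\langle m\rangle>n_0/2$ sum to $O(1)$.

For the remaining $m$, the inequality $\ell^2\le2k_0^2+2m^2$ gives
$$d\ge\tfrac12(n_0^2-\langle m\rangle^2)\ge\tfrac38n_0^2.$$
If $\gamma q^2\le d/2$ for all $q$ in the sum, then $Z_m\lesssim1$. Otherwise $\gamma>0$ and $q_*=(d/\gamma)^{1/2}\lesssim n_0$, so
$$|d-\gamma q^2|\ge\frac d{q_*}\big|q_*-|q|\big|\gtrsim n_0\big|q_*-|q|\big|.$$
This again gives $Z_m\lesssim1+n_0^{-1/2}\sum_{1\le r\lesssim n_0}r^{-1/2}\lesssim1$. Thus $S\lesssim\lambda$.

*Case 2: $n_0<N/100$ and $n_1,n_2>N/10$.* Here $\nu=n_0$. By symmetry assume $|\xi_2|\ge|\xi_1|$, so that $|\xi_2|\ge|\xi_0|/2$. Take $(i,j,l)=(1,2,0)$ and
$$W=(N/\langle k_0\rangle)^{1/2},\qquad W'=\xi_0^2n_0^{-2}W^{-1}.$$
By (4) and (3), respectively,
$$S\lesssim\sup_{\zeta_2}\frac\lambda{n_2}\sum_{|k_0|\le n_2}\Big(\frac{n_2}{\langle k_0\rangle}\Big)^{1/2}\lesssim\lambda,\qquad S'\lesssim\sup\frac{\xi_0^2}{n_0^2}\Big(\frac{\langle k_0\rangle}{n_1}\Big)^{1/2}\Big(\frac{\lambda n_1}{|\xi_0|}\Big)^{1/2}\lesssim\lambda^{1/2}.$$

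*Case 3: $n_i=N$ and $n_j,n_l\le N/10$ for some ordering.* Then $|\xi_i|\le N/5$, so $|k_i|\sim|m|\sim N$ and $|k_j|,|k_l|\le|k_i|$. Let $\phi_i(k)=\|F_i(\cdot,k)\|_{L^2(\mathbb R)}$, and define $\phi_j,\phi_l$ likewise. For fixed $k$'s, apply Cauchy–Schwarz in the $\xi$ variables and (4). The contribution is at most
$$C\lambda^{1/2}\sum_{k\ne0}\phi_i(k)\Big(\frac1{|k|}\sum_{|k'|\le|k|}\phi_j(k')\Big)\Big(\frac1{|k|^{1/2}}\sum_{|k'|\le|k|}\phi_l(k')\Big).$$
The last factor is $\lesssim\|F_l\|_{L^2}$. The middle factor has $\ell^2$ norm $\lesssim\|F_j\|_{L^2}$ by Hardy's inequality. ∎

## 3. The cubic correction and energy identities

For $k\ge1$ let $\hat g(\xi,k)=\pi^{-1}\int_\Sigma g\,e^{-ix\xi}\sin ky$. This transform is unitary, and $\|g\|_{\pm1}=\|\langle\zeta\rangle^{\pm1}\hat g\|_{L^2}$. Let $P_K$ be the projection onto $|\zeta|\le K$. For a multiplier $\beta$ define
$$\Lambda_\beta(g_0,g_1,g_2)=\int_{\Gamma\cap\{k_0,k_1,k_2\ge1\}}\beta\,\tau\prod_j\hat g_j(\zeta_j),\qquad \tau=\frac2{\pi^2}\int_0^\pi\prod_j\sin k_jy\,dy .$$
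On the range of $P_K$ we have $\Lambda_1(g_0,g_1,g_2)=\int g_0g_1g_2$. Moreover
$$|\tau|\lesssim\sum_{\pm,\pm}\langle k_0\pm k_1\pm k_2\rangle^{-1}. \tag{5}$$

For a parameter $\sigma\ge1$ set
$$\beta=\frac{i\xi_0}{\sigma N+i\Omega},\qquad B=\Lambda_\beta,\qquad B^\sharp=\Lambda_{\sigma N\beta}.$$
Both forms are real on real functions and symmetric in their last two arguments. We have
$$|\beta|\lesssim\frac\nu N\cdot\frac{|\xi_0|}\nu\sum_{\lambda=\sigma,2\sigma,4\sigma,\dots}\lambda^{-1}1_{\{|\Omega|\le\lambda N\}},\qquad \frac\nu N\le\min\Big(1,\frac{n_0}{n_1},\frac{n_1+n_2}{n_0}\Big),$$
and $\nu\le n_0$. Extend each $|\hat g_j|$ evenly in $k$. Then (5) and Lemma 4 give
$$
\begin{aligned}
|B(w,z,z')|&\lesssim\sigma^{-1/4}\|w\|\,\|z\|\,\|z'\|,\\
|B(w,z,z')|&\lesssim\|w\|_1\|z\|_{-1}\|z'\|,\\
|B(w,z,z')|&\lesssim\|w\|_{-1}\big(\|z\|_1\|z'\|+\|z\|\,\|z'\|_1\big),\\
|B^\sharp(w,z,z')|&\lesssim\sigma^{3/4}\|w\|_1\|z\|\,\|z'\|.
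\end{aligned}\tag{6}
$$

Let $\mathcal Z$ be the set of $z\in C_w([0,T];L^2)\cap L^2(0,T;H^1_0)$ with $\mathcal Lz\in L^2(0,T;H^{-1})+L^1(0,T;L^2)$.

**Lemma 5.** *Let $w,z\in\mathcal Z$. Write $\mathcal Lw=G_0+g_0$ and $\mathcal Lz=G+g$, with $G_0,G\in L^2_tH^{-1}$ and $g_0,g\in L^1_tL^2$. Then $\|z\|^2$ and $B(w,z,z)$ are absolutely continuous on $[0,T]$, $\frac d{dt}\|z\|^2=2\langle\mathcal Lz,z\rangle$, and*
$$
\begin{aligned}
\Big|\frac d{dt}B(w,z,z)-\int w_xz^2\Big|\le C_\sigma\|z\|\Big[&(\|w\|_1+\|g_0\|)\|z\|+\|G_0\|_{-1}\|z\|_1\\
&+\|w\|_1\|G\|_{-1}+\|w\|\,\|g\|\Big].
\end{aligned}\tag{7}
$$

*Proof.* By density, the equations may be tested against any $\phi$ with $\phi,\phi_x\in H^1_0$. This includes the range of $P_K$. Thus $P_Kz\in W^{1,1}(0,T;L^2)$ and
$$\partial_t\hat z=i\xi(\xi^2+k^2-b)\hat z+\widehat{\mathcal Lz},$$
and likewise for $w$. For the projected functions this gives the formula for $\frac d{dt}\|z\|^2$. Since $i\Omega\beta=i\xi_0-\sigma N\beta$, it also gives
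$$\frac d{dt}B(w,z,z)=\int w_xz^2-B^\sharp(w,z,z)+B(\mathcal Lw,z,z)+2B(w,\mathcal Lz,z).$$
Integrate both identities in time and let $K\to\infty$. Dominated convergence applies by (6) and the bound $|\int w_xz^2|\lesssim\|w\|_1\|z\|_1\|z\|$. So both identities hold without the projections, and (6) gives (7). ∎

We now localize. Let $v$ be a weak solution or a linear combination of two. Let $\chi(t,x)\in W^{1,1}(0,T;C^3(\mathbb R))$ have fixed compact support in $x$. Then
$$\mathcal L(\chi v)=\chi\mathcal Lv+\chi_tv+\mathcal C_\chi v,\qquad \mathcal C_\chi v=(b\chi_x+\chi_{xxx})v+3(\chi_xv_x)_x+\chi_xv_{yy}. \tag{8}$$
By (2), weak solutions lie in $L^4((0,T)\times Q_j)$ for each $j$. Hence $\chi v\in\mathcal Z$. With $\psi=\chi^2$, Lemma 5 and integration by parts give
$$\frac d{dt}\int v^2\psi+\int(3v_x^2+v_y^2)\psi_x=\int v^2(\psi_t+b\psi_x+\psi_{xxx})+2\langle\mathcal Lv,v\psi\rangle. \tag{9}$$

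## 4. Bounds, compactness and existence

Let $s(x)=(1+e^{-x})^{-1}$. Then $0<s'\le s$ and $|s''|,|s'''|\le s'$.

**Lemma 6.** *Every solution $u\in\mathcal Y$ satisfies*
$$\sup_t\|u\|\le M_0:=e^{T\|a_0\|_\infty}\big(\|u_0\|+\|f\|_{L^1L^2}\big).$$
*For $\psi=s(x-r)$ with $r\in\mathbb R$, and for $\psi=\log(1+e^x)$, it also satisfies*
$$\sup_t\int u^2\psi+\int_0^T\!\!\int\big(|\nabla u|^2\psi'+\mathfrak a(u)\psi\big)\le C\big(\|\psi^{1/2}u_0\|+\|\psi^{1/2}f\|_{L^1L^2}\big)^2. \tag{10}$$
*The constant depends only on $T$, the coefficients and an upper bound for $M_0$.*

*Proof.* Let $\psi=s(x-r)$. Apply (9) with the weight $\psi\theta_n^2$, where $\theta_n$ rises from 0 to 1 across $Q_{-n}$ and falls back to 0 across $Q_n$.

By (2) and Poincaré's inequality in $y$, the time integrals of the terms containing derivatives of $\theta_n$ are $O(\psi(-n)\Phi_u(-n)+\Phi_u(n))$. They tend to zero along a subsequence because $u\in\mathcal Y$. Dominated and monotone convergence give
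$$
\begin{aligned}
\int u^2\psi\Big|_0^t&+\int_0^t\!\!\int\big[(3u_x^2+u_y^2)\psi'+2\mathfrak a(u)\psi\big]\\
&=\int_0^t\!\!\int\big[u^2(b\psi'+\psi''')+(\tfrac23u^3-2a_1uu_x)\psi'+2(f-a_0u)u\psi\big].
\end{aligned}
$$
Use $\int|u|^3\psi'\le\|u\|\,\|u\sqrt{\psi'}\|_{L^4}^2$, (2) and Young's inequality to obtain
$$\int u^2\psi\Big|_0^t+\int_0^t\!\!\int\big(\tfrac12|\nabla u|^2\psi'+\mathfrak a(u)\psi\big)\le\int_0^t\Big[C(1+\|u\|^2)\int u^2\psi'+2\int(f-a_0u)u\psi\Big].$$

Letting $r\to-\infty$ and applying Gronwall's lemma gives $\sup_t\|u\|\le M_0$. Since $\psi'\le\psi$, Gronwall's lemma then gives (10) for $\psi=s(x-r)$.

The last displayed inequality is linear in $\psi$. So it, and hence (10), also holds for $\psi=\int_0^ns(x-r)\,dr$. As $n\to\infty$, this weight and its derivative increase to $\log(1+e^x)$ and $s(x)$. ∎

**Lemma 7.** *Let $u^n\in\mathcal Y$ be solutions whose data converge to $(u_0,f)$ in $L^2\times L^1_tL^2$. Then a subsequence converges in $L^2_{\rm loc}([0,T]\times\overline\Sigma)$ to a solution in $\mathcal Y$ with data $(u_0,f)$.*

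*Proof.* By Lemma 6, $u^n$ is bounded in $L^\infty_tL^2$ and in $L^2_tH^1$ of each bounded rectangle. By the equation and (2), $u^n_t-f^n$ is bounded in $L^2_tH^{-2}$ of each such rectangle.

The Aubin–Lions–Simon lemma [5] and the Arzelà–Ascoli theorem give a subsequence converging in $L^2_{\rm loc}$ and in $C_w([0,T];L^2)$, with gradients converging weakly on bounded rectangles. The limit $u$ is a weak solution. By lower semicontinuity it satisfies (10) with $\psi=s(x-j)$. Hence $\Phi_u(j)$ is bounded and tends to 0 as $j\to+\infty$. ∎

Apply Lemma 7 to Faminskii's solutions in $X^{1/2}\subset\mathcal Y$ with data $1_{x<n}u_0$ and $1_{x<n}f$. This proves the existence assertion of Theorem 1.

## 5. Uniqueness in Theorem 1

Let $u,\tilde u\in\mathcal Y$ be solutions with the same $f$, under the hypotheses of (a) or (b). Put $v=u-\tilde u$ and $w=(u+\tilde u)/2$. Then
$$\mathcal Lv=Av-a_0v-(wv)_x,\qquad \mathcal Lw=Aw-a_0w+f-\tfrac14(u^2+\tilde u^2)_x. \tag{11}$$
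Unless stated otherwise, constants may depend on $T$, the coefficients and bounds for the data.

In case (a), Lemma 6 bounds $\rho^{1/2}u$ and $\rho^{1/2}\tilde u$ in $L^\infty_tL^2$. It also bounds in $L^2(0,T)$ the function $h\ge1$ defined by
$$h(t)^2=1+\sum_{U\in\{u,\tilde u\}}\int_{\Sigma_+}\big(U^2+|\nabla U|^2+\rho\,\mathfrak a(U)\big).$$
Applying (2) on each cell gives $\rho^{1/4}u,\rho^{1/4}\tilde u\in L^4((0,T)\times\Sigma_+)$.

In case (b), Lemma 6 gives $u,\tilde u\in L^2(0,T;H^1(\Sigma_+))$, and hence $u,\tilde u\in L^4((0,T)\times\Sigma_+)$.

### Step 1. A weight adapted to the solutions

Let $c_j(t)=\|w(t)\|_{L^4(Q_j)}^4$. By (2) and Lemma 6, $\sup_j\int_0^Tc_j\,dt\le C$. By (2) and Young's inequality, there is an **absolute** constant $C_*$ such that, for all $z\in H^1(Q_j)$,
$$2\int_{Q_j}|wzz_x|\le\tfrac18\|z\|_{H^1(Q_j)}^2+C_*c_j\|z\|_{L^2(Q_j)}^2. \tag{12}$$

Fix $0\le\eta\in C_c^\infty(-1,2)$ with $\eta=1$ on $[0,1]$, and define
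$$\Theta(t,x)=C_*\sum_{j\le1}\eta(x-j)\int_0^tc_j(t')\,dt' .$$
The function $\Theta$ and its $x$-derivatives are bounded, and they vanish for $x\ge3$. Moreover $\Theta_t\ge C_*c_j$ on $Q_j$ for $j\le1$.

Fix $\mu\ge2+2\sup|\Theta_x|$. Choose a smooth $p(x)$ with $p'>0$ that equals $e^{\mu x}$ for $x\le3$ and a constant multiple of $x$ for $x\ge4$. Set $\psi=\kappa e^{-\Theta}$, where
$$\kappa=\frac p{(1+\varepsilon p)^{1/2}},\ \ 0<\varepsilon\le1,\quad\text{in case (a)};\qquad \kappa=\frac p{1+p/p(3)}\quad\text{in case (b)}.$$
In both cases $\kappa'/\kappa\ge\mu/2$ for $x\le3$. Therefore
$$\psi_t=-\Theta_t\psi,\qquad \psi_x>0,\qquad \psi_x\ge\psi\ \text{ for }x\le3,\qquad |\partial_x^k\psi|\lesssim\psi/\rho\quad(k=1,2,3).$$
In case (a) we also have $\psi_x\gtrsim\psi/\rho$. All these bounds are uniform in $\varepsilon$.

Put
$$z=\psi^{1/2}v,\qquad E=\int v^2\psi,\qquad D=\int\big(|\nabla v|^2\psi_x+\mathfrak a(v)\psi\big).$$
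Apply (9) with the weight $\psi\,\theta(x/n)^2$, where $\theta\in C_c^\infty$ equals 1 near 0, and let $n\to\infty$. All space-time integrals converge by dominated convergence:

* On the left, use $\psi\lesssim e^{2x}$ and the uniform bounds on cells.
* On the right in case (a), use the bounds listed before Step 1 and $\psi\le C_\varepsilon\rho^{1/2}$.
* On the right in case (b), use those bounds and $\psi\lesssim1$.

Since $2|a_1vv_x|\psi_x\le2v_x^2\psi_x+Cv^2\psi$, we obtain
$$E'+D+\int\Theta_tz^2\le CE+\int w\,\mathcal N,\qquad \mathcal N=2v(v\psi)_x=2zz_x+\frac{\psi_x}\psi z^2. \tag{13}$$
Here $w\mathcal N\in L^1((0,T)\times\Sigma)$.

### Step 2. The region $x<2$

For $j\le1$, inequality (2) and the bound $\psi\le\psi_x\lesssim\psi$ give
$$\int_{Q_j}|w|\frac{\psi_x}\psi z^2\le\tfrac18\|z\|^2_{H^1(Q_j)}+C\|z\|^2_{L^2(Q_j)},$$
$$\|z\|^2_{H^1(Q_j)}\le2\int_{Q_j}|\nabla v|^2\psi_x+C\|z\|^2_{L^2(Q_j)}.$$
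Combine these with (12) and sum over $j\le1$:
$$\int_{x<2}|w\mathcal N|\le\tfrac12D+\int\Theta_tz^2+CE. \tag{14}$$

In case (b) we have $\psi\sim1$ on $\Sigma_+$ and $D\gtrsim\|\nabla v\|^2_{L^2(\Sigma_+)}$. So (2) and Young's inequality give
$$\int_{x>2}|w\mathcal N|\le\tfrac12D+C\big(1+\|w\|^4_{L^4(\Sigma_+)}\big)E.$$
Together with (13), (14) and Gronwall's lemma, this **proves (b)**.

### Step 3. Dyadic regions on the right

Now assume (a). Let $\varphi_-$ be smooth and nonincreasing, equal to 1 for $x\le1$ and to 0 for $x\ge2$. For $R=2,4,8,\dots$ put $\varphi_R(x)=\varphi_-(x/R)-\varphi_-(2x/R)$. Then $\varphi_-+\sum_R\varphi_R=1$.

Take $\chi\in C_c^\infty(1/4,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,2]$. Define
$$\Sigma_R=(R/4,4R)\times(0,\pi),\qquad w_R=\varphi_Rw,\qquad \omega_R=\chi(x/R)\psi^{1/2},\qquad z_R=\omega_Rv,$$
$$E_R=\int_{\Sigma_R}z^2,\qquad D_R=E_R+\int_{\Sigma_R}\big(|\nabla v|^2\psi_x+\mathfrak a(v)\psi\big).$$
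Then $\sum E_R\le4E$ and $\sum D_R\le4(D+E)$.

For $U\in\{u,\tilde u,w\}$, the weighted bounds and (2) give
$$\|U\|_{L^2(\Sigma_R)}\lesssim R^{-1/2},\qquad \|U\|_{H^1(\Sigma_R)}\lesssim h,\qquad \|U\|^2_{L^4(\Sigma_R)}+\|\mathfrak a(U)^{1/2}\|_{L^2(\Sigma_R)}\lesssim R^{-1/2}h. \tag{15}$$
Since $\psi\lesssim R\psi_x$ on $\Sigma_R$, we also have
$$\|z\|_{H^1(\Sigma_R)}\lesssim(RD_R)^{1/2},\qquad \|z\|^2_{L^4(\Sigma_R)}\lesssim(RD_RE_R)^{1/2}. \tag{16}$$
Integration by parts, with $\psi_x/\psi\lesssim R^{-1}$, yields
$$\int w_R\,\mathcal N=-\int(w_R)_xz_R^2+O\big((D_RE_R)^{1/2}\big). \tag{17}$$

We apply Lemma 5 to $w_R$ and $z_R$. Let
$$q(t)=h^2+\|f\|+c_{-1}+c_0+c_1.$$
This function is bounded in $L^1(0,T)$, and $0\le\Theta_t\lesssim q$ on $\Sigma_+$.

By (8) and (11), $\mathcal Lw_R=G_0+g_0$ with
$$G_0=\varphi_R\big(Aw-\tfrac14(u^2+\tilde u^2)_x\big)+\mathcal C_{\varphi_R}w,\qquad g_0=\varphi_R(f-a_0w).$$
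The derivatives of $\varphi_R$ are $O(R^{-1})$, and $a_j^2\lesssim a_j$ for $j=1,2$. So (15) gives
$$\|G_0\|_{-1}\lesssim R^{-1/2}h,\qquad \|g_0\|\lesssim q .$$

Likewise $\mathcal Lz_R=G+g$ with
$$G=\omega_RAv+\mathcal C_{\omega_R}v-\omega_R(wv)_x,\qquad g=-(a_0+\tfrac12\Theta_t)z_R .$$
The first three $x$-derivatives of $\omega_R$ are $O(R^{-1}\psi^{1/2})$. So the first two terms of $G$ have $H^{-1}$ norm $O(D_R^{1/2})$. For the third term, the powers of $R$ in (15) and (16) cancel:
$$\|\omega_R(wv)_x\|_{-1}\lesssim\|w\|_{L^4(\Sigma_R)}\|z\|_{L^4(\Sigma_R)}\lesssim h^{1/2}(D_RE_R)^{1/4}.$$
Thus
$$\|G\|_{-1}\lesssim D_R^{1/2}+hE_R^{1/2},\qquad \|g\|\lesssim qE_R^{1/2}.$$

The powers of $R$ also cancel in $\|G_0\|_{-1}\|z_R\|_1\lesssim hD_R^{1/2}$. Substituting these bounds into (7) and using (17), we get, uniformly in $R$ and $\varepsilon$,
$$\Big|\int w_R\,\mathcal N+\frac d{dt}B(w_R,z_R,z_R)\Big|\le C_\sigma\big(qE_R+h(D_RE_R)^{1/2}\big)\le\tfrac18D_R+C'_\sigma qE_R. \tag{18}$$

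### Step 4. Proof of (a)

By the first bound in (6), we can fix $\sigma$, independently of $\varepsilon$, so that
$$\sum_R|B(w_R,z_R,z_R)|\le\tfrac12E\quad\text{for all }t.$$
Integrate (13) in time and split $w=\varphi_-w+\sum_Rw_R$. Use (14) for the first piece and (18) for the others. The terms containing $D$ and $\Theta_t$ are absorbed, leaving
$$\tfrac12E(t)\le\tfrac32E(0)+C\int_0^tqE\,dt' .$$
Gronwall's lemma gives $E(t)\le CE(0)$, uniformly in $\varepsilon$. Let $\varepsilon\to0$. Since $\Theta$ is bounded,
$$\int v(t)^2p\le C\int v(0)^2p.$$
We have $p\lesssim\rho$ everywhere and $p\ge c_r\rho$ for $x>-r$. This **proves (a)**.

### Step 5. Proof of (c)

Fix a bounded metric for $L^2_{\rm loc}([0,T]\times\overline\Sigma)$. Let $\delta(u_0)$ be the diameter of the set of solutions in $\mathcal Y$ with data $(u_0,f)$. Let $O_n$ be the interior of $\{\delta<1/n\}$ in $L^2_\alpha$.

If $u_0\notin O_n$, there are data converging to $u_0$, each with two solutions at distance at least $1/(2n)$. Lemma 7 then gives $\delta(u_0)>0$. Hence $\{\delta=0\}=\bigcap_nO_n$ is a $G_\delta$ set. By (a), it contains the dense subspace $L^2_{1/2}$. ∎

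## 6. Proof of Theorem 2 and Corollary 3

### A solution with $Au\in L^2_tL^2$

Existence is known from [6], but we need this extra bound. Solve the ordinary differential equation
$$\mathcal LU=P_K(AU-a_0U+f-UU_x),\qquad U(0)=P_Ku_0,$$
in $P_KL^2$. The $L^2$ identity gives $\|U\|\le M_0$, so $U=U^K$ exists on $[0,T]$. The energy $\mathcal H(U)=\int(\frac12|\nabla U|^2-\frac16U^3)$ satisfies
$$\frac d{dt}\mathcal H(U)=-\big\langle AU-a_0U+f,\ \Delta U+\tfrac12P_K(U^2)\big\rangle .$$
As in [6], integration by parts gives
$$
\begin{aligned}
\langle AU,\Delta U\rangle={}&\int\big[a_1U_{xx}^2+(a_1+a_2)U_{xy}^2+a_2U_{yy}^2\big]\\
&-\tfrac12\int\big(U_x^2\Delta a_1+U_y^2\Delta a_2\big)+\tfrac12\int_{\mathbb R}\big[U_y^2\,\partial_ya_2\big]_{y=0}^{y=\pi}dx\\
\ge{}& c\|AU\|^2-C\|U\|_1^2 .
\end{aligned}
$$
By (2) and the $L^2$ bound, $\|U^2\|+|\int U^3|\lesssim\|U\|_1$. Hence
$$\frac d{dt}\mathcal H(U)+\tfrac c2\|AU\|^2\le C(1+\|f\|_1)(1+\|U\|_1^2).$$
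Gronwall's lemma bounds $U^K$ in $L^\infty_tH_0^1$ and $AU^K$ in $L^2_tL^2$. By compactness as in Lemma 7, a subsequence converges in $C_w([0,T];L^2)$ and in $L^2_{\rm loc}$ to a weak solution $u$ with the same two bounds.

### Uniqueness

Let $\tilde u\in L^\infty_tH^1_0$ be any weak solution with the same $f$. Both $u$ and $\tilde u$ belong to $\mathcal Z$. Put $v=\tilde u-u$, $w=u+v/2$ and $D=\int\mathfrak a(v)$. Since $\int v_xv^2=0$, Lemma 5 gives
$$\frac d{dt}\|v\|^2+2D=-2\int a_0v^2-\int u_xv^2 .$$

For $K\ge3$ and $U\in\{u,w\}$, Cauchy–Schwarz in frequency and (2) give
$$\|P_KU\|_{L^\infty}\lesssim\sqrt{\log K},\qquad \|(1-P_K)U\|_{L^4}\lesssim K^{-1/2}.$$
Decompose $\mathcal Lu=G_0+g_0$ and $\mathcal Lv=G+g$, where
$$G_0=-u_x(1-P_K)u,\qquad g_0=Au-a_0u+f-u_xP_Ku,$$
$$G=Av-(wv)_x,\qquad g=-a_0v.$$
Using $L^{4/3}\subset H^{-1}$ and $v\in L^\infty_tH^1_0$, we get
$$\|G_0\|_{-1}\lesssim K^{-1/2},\qquad \|g_0\|\lesssim\sqrt{\log K}+\|Au\|+\|f\|,$$
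$$\|G\|_{-1}\lesssim D^{1/2}+\sqrt{\log K}\,\|v\|+K^{-1/2}.$$

Fix $\sigma$ so that $|B(u,v,v)|\le\frac12\|v\|^2$, and let $\mathcal E=\|v\|^2+B(u,v,v)$. By (7) and Young's inequality,
$$\mathcal E'\le C\big(\sqrt{\log K}+\|Au\|+\|f\|\big)\mathcal E+CK^{-1}.$$
Therefore
$$\sup_{t\le T}\|v(t)\|^2\le Ce^{C\sqrt{\log K}}\big(\|v(0)\|^2+K^{-1}\big). \tag{19}$$
The constant is independent of $K$. It depends on the solutions only through their $L^\infty_tH^1_0$ norms and $\|Au\|_{L^1L^2}$. If $v(0)=0$, letting $K\to\infty$ gives $v=0$.

### The undamped, unforced equation

Lemma 5 gives $\|u(t)\|=\|u_0\|$, so $u\in C([0,T];L^2)$. We have $U^K(t)\rightharpoonup u(t)$ and $\|U^K(t)\|\le\|u(t)\|$. The convergence is therefore strong in $L^2$, and by the $H^1$ bound also in $L^3$.

Since $\mathcal H(U^K(t))=\mathcal H(P_Ku_0)$, it follows that $\mathcal H(u(t))\le\mathcal H(u_0)$. The symmetry $(t,x)\mapsto(-t,-x)$ and uniqueness give equality, and extend $u$ to all $t\in\mathbb R$.

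Let $u_0^n\to u_0$ in $H^1_0$ and $t_n\to t$. By (19), $u^n(t_n)\to u(t)$ in $L^2$, hence in $L^3$ and weakly in $H^1_0$. Conservation of $\mathcal H$ gives convergence of the $H^1$ norms, so the convergence is strong in $H^1_0$. This proves both continuity assertions. ∎

### Proof of Corollary 3

Use the real trigonometric basis on $\mathbb T$ in place of the sine basis, and $H^1(\mathbb R\times\mathbb T)$ in place of $H^1_0$. This basis is uniformly bounded, each eigenvalue $k^2$ has multiplicity at most two, and triple products satisfy (5). Lemma 4 already allows $k_j=0$. Thus (6), Lemma 5 and the proof of (19) are unchanged. Since $A=0$, estimate (19) applies to any two solutions in $L^\infty_tH^1$. ∎
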